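\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\scal}{\operatorname{R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}
\allowdisplaybreaks

\title[Charged extensions of stable minimal spheres]{Electrically charged extensions of stable minimal spheres: sharp conditions and controlled mass}
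\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Building on work of Mantoulidis and Schoen, Cabrera~Pacheco, Cederbaum, Gehring, and Pe\~nuela~Diaz constructed $(n+1)$-dimensional electrically charged Riemannian manifolds with cosmological constant $\Lambda\leq0$, prescribed minimal boundary, and mass close to the value predicted by the Riemannian Penrose Inequality. They impose curvature conditions on the boundary and a bound on the charge which depends on an auxiliary path of metrics.

We replace these hypotheses by necessary and sufficient conditions, for all $n\geq2$ and $\Lambda\leq0$, and also prescribe the normal component of the electric field. If $\Lambda<0$ or $n\leq3$, the boundary data only need to be stable and not extremal. If $n\leq 3$, the extensions are foliated by mean convex spheres. For $n\geq3$, the construction disproves the conjectured generalized Riemannian Penrose Inequality with charge for connected horizons.
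\end{abstract}

\maketitle

\section{Introduction and Results}
By the Riemannian Penrose Inequality of Huisken and Ilmanen~\cite{HI} and Bray~\cite{Bray}, the mass of an asymptotically Euclidean $3$-manifold with non-negative scalar curvature and outward minimizing minimal boundary $\partial M$ is at least $\sqrt{|\partial M|/16\pi}$. Mantoulidis and Schoen~\cite{MS} discovered that knowing the metric of $\partial M$, and not just its area, does not improve this bound: every metric $g_o$ on $\Sp^2$ with $\lambda_1(-\Delta_{g_o}+K(g_o))>0$ has \emph{extensions} whose masses approach it. Chau and Martens~\cite{ChM} settled the borderline case $\lambda_1=0$. Since stability of the boundary forces $\lambda_1\geq0$, this is a complete answer. Higher dimensions were studied by Cabrera~Pacheco and Miao~\cite{CM} and by Li and Mantoulidis~\cite{LM}. The latter authors treat all stable metrics on $\Sp^3$. In every dimension they also show, up to a borderline case, that one outward minimizing extension can be turned into extensions of almost optimal mass.

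Less is known in the presence of an electric charge $q$ or a cosmological constant $\Lambda\leq0$. For a boundary $(\Sp^n,g_o)$ of volume $\omega_nr_o^n$, where $\omega_n$ is the volume of the unit round sphere $(\Sp^n,g_*)$, the predicted lower bound for the mass is $m_o:=\mm(r_o)$, with
\begin{equation}\label{eq:m}
\mm(r):=\frac{r^{n-1}}{2}\Big(1+\frac{q^2}{r^{2(n-1)}}-\frac{2\Lambda r^2}{n(n+1)}\Big).
\end{equation}
Generalizing \cite{ACC,CCM,CM}, Cabrera~Pacheco, Cederbaum, Gehring, and Pe\~nuela~Diaz \cite[Theorem~5.1]{CCGP} construct extensions of any mass $m>m_o$ under two kinds of hypotheses. First, $g_o$ has to be conformally round with $\lambda_1(-\Delta+\frac12\scal)>0$, or satisfy a pointwise curvature condition, which is $1/4$-pinching if $n\geq4$. Second, $q$ and $\Lambda$ are restricted by the worst value of this eigenvalue or curvature along a path from $g_o$ to a round metric.

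The aim of this paper is to determine exactly which boundaries occur. We prescribe \emph{horizon data} $(g_o,\phi_o)$, where $\phi_o$ is the normal component of the electric field, so that $\omega_nq=\int\phi_o\,dV_{g_o}$. The data are \emph{stable} if
\begin{equation}\label{eq:stable}
\lambda(g_o,\phi_o):=\lambda_1\Big(-\Delta_{g_o}+\tfrac12\scal(g_o)-\Lambda-\tfrac{n(n-1)}{2}\phi_o^2\Big)\geq0.
\end{equation}
They are \emph{extremal} if $\lambda=0$ and they are a critical point of $\lambda$ among data of the same volume and charge. For $n=2$, the only extremal data are the horizons of extremal $\Lambda$-Reissner--Nordstr\"om manifolds. An \emph{admissible extension} is an asymptotically Euclidean or hyperbolic electrically charged Riemannian manifold which satisfies the Dominant Energy Condition and induces the data on its strictly outward minimizing minimal boundary, see Section~\ref{sec:prelim}.

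\begin{theorem*}[Existence of Extensions]
Let $n\geq2$ and $\Lambda\leq0$. For horizon data $(g_o,\phi_o)$ on $\Sp^n$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item The data have an admissible extension.
\item The data are stable and not extremal. If $\Lambda=0$ and $n\geq4$, then in addition $(\Sp^n,g_o)$ is the strictly mean convex boundary of a compact manifold of positive scalar curvature.
\item For every $m>m_*:=\min_{r\geq r_o}\mm(r)$, the data have an admissible extension which agrees outside a compact set with the sub-extremal $\Lambda$-Reissner--Nordstr\"om manifold of mass $m$ and charge $q$.
\end{enumerate}
If $n\leq3$, the extensions in (c) can be chosen such that their interior is foliated by strictly mean convex spheres. The same holds for $n\geq4$ if $g_o$ is joined to a round metric by metrics of Yamabe constant greater than $2\Lambda|\Sp^n|_{g_o}^{2/n}$.
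\end{theorem*}

This contains \cite[Theorem~5.1]{CCGP}, together with the foliation constructed there, see Remark~\ref{rem:compare}. We always have $m_*\leq m_o$, with equality for stable data if $n=2$. For $n\geq3$ the inequality can be strict, and this disproves the generalized Riemannian Penrose Inequality $m\geq m_o$ of \cite[Conjecture~2.20]{CCGP}. In contrast to the $3$-dimensional example of Weinstein and Yamada~\cite{WY}, the horizon is connected.

\begin{theorem*}[Counterexamples with Connected Horizon]
Let $n\geq3$, $\Lambda\leq0$, and $q\neq0$. There are admissible extensions of charge $q$, diffeomorphic to $[0,\infty)\times\Sp^n$ and without closed minimal hypersurfaces in their interior, for which $m/m_o$ is arbitrarily small.
\end{theorem*}

As in \cite{MS,CCGP}, the extensions are built from paths of data. The main difficulty is to preserve \eqref{eq:stable} along a path without losing charge or gaining volume. For $n=2$, we identify the stable data of fixed area with a convex set, maximize the charge minus a small multiple of the Liouville energy on a path component of a superlevel set, and prove that the maximizer is round. For $n\geq3$, we store the charge in a long thin spike, which reduces the problem to one about the Yamabe constant. For $n=3$, that problem is solved by Ricci flow with surgery.

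We do not prove lower bounds for the mass; Section~\ref{sec:bartnik} lists the cases in which $m_*$ is known to be optimal. For $n\geq4$, we do not decide whether the additional condition in (b) can fail, and without the hypothesis on the Yamabe constant our extensions may contain other minimal hypersurfaces.

The article is organized as follows. Section~\ref{sec:prelim} introduces horizon data and derives the local necessary conditions. Paths and collars are constructed in Section~\ref{sec:collar}, and the gluing tools are given in Section~\ref{sec:gluing}. The two theorems above are proved in Section~\ref{sec:main} and applied to the generalized Bartnik mass in Section~\ref{sec:bartnik}.

\section{Preliminaries}\label{sec:prelim}
Throughout, $n\geq2$, $\Lambda\leq0$, and $c_n:=\frac{n(n-1)}2$. A metric on $\Sp^n$ is \emph{round} if it is isometric to a multiple of $g_*$.

\subsection{Spatial $\Lambda$-Reissner--Nordstr\"om Manifolds}
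The $\Lambda$-Reissner--Nordstr\"om manifold of mass $m$ and charge $q$ is given by
\begin{equation}\label{eq:RN}
\gamma=\frac{dr^2}{p(r)}+r^2g_*,\qquad E=\frac{q\sqrt{p(r)}}{r^n}\,\partial_r,
\end{equation}
with $p(r)=2r^{1-n}(\mm(r)-m)$, beyond the largest zero $r_+$ of $p$. It is \emph{sub-extremal} if $r_+>0$ exists and $p'(r_+)>0$. By \eqref{eq:m},
\begin{equation}\label{eq:m'}
\mm'(r)=\frac{r^n}{n}\Big(\frac{c_n}{r^2}-\Lambda-\frac{c_nq^2}{r^{2n}}\Big).
\end{equation}
Since $r^n\mm'(r)$ is strictly increasing, there is $r_e\geq0$ with $\mm'<0$ on $(0,r_e)$ and $\mm'>0$ on $(r_e,\infty)$, and $r_e=0$ if and only if $q=0$. Hence
\[
m_*=\mm(r_*),\qquad r_*:=\max\{r_o,r_e\},
\]
and every mass $m>m_*$ is sub-extremal.

\subsection{Horizon Data and Admissible Extensions}
As in \cite{CCGP}, an \emph{electrically charged Riemannian manifold} $(M,\gamma,E,\Lambda)$ is a smooth Riemannian $(n+1)$-manifold with a smooth divergence-free vector field $E$. The \emph{Dominant Energy Condition (DEC)} is
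\[
\scal(\gamma)\geq2\Lambda+n(n-1)|E|_\gamma^2 .
\]
The boundary is \emph{strictly outward minimizing} if every other hypersurface enclosing it has larger volume. By the Divergence Theorem, this holds if there is a \emph{calibration}, that is, a divergence-free vector field $Z$ which has $|Z|<1$ in the interior and agrees on $\partial M$ with the unit normal $\nu$ pointing into $M$.

\begin{definition}[Horizon Data, Admissible Extensions]
\emph{Horizon data} $x=(g,\phi)$ consist of a smooth metric and a smooth function on $\Sp^n$. Their \emph{volume} is $V(x)=|\Sp^n|_g=\omega_nr^n$, where $r$ is their \emph{radius}, and their \emph{charge} is $\omega_n^{-1}\int\phi\,dV_g$. They are \emph{round} if $g$ is round and $\phi$ is constant. An \emph{admissible extension} of $x$ is a connected, complete electrically charged Riemannian manifold satisfying the DEC such that
\begin{enumerate}[label=(\roman*)]
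\item $\partial M$ is minimal and strictly outward minimizing, and $(\partial M,\gamma|_{T\partial M},\gamma(E,\nu))$ is isometric to $(\Sp^n,g,\phi)$, and
\item outside a compact set, $M$ is a single end which is asymptotically Euclidean if $\Lambda=0$ and asymptotically hyperbolic if $\Lambda<0$.
\end{enumerate}
\end{definition}

The precise decay conditions in (ii) are irrelevant here. We only use that $\gamma-\delta=O_2(|z|^{-\tau})$ for some $\tau>0$ if $\Lambda=0$.

We will also write $x=(g,\Phi)$ with $\Phi=\phi\,dV_g$. In these coordinates, the data of charge $q$ form an open convex subset $\mathcal D_q$ of an affine space. Set
\[
L_x:=-\Delta_g+\tfrac12\scal(g)-\Lambda-c_n\phi^2,\qquad\lambda(x):=\lambda_1(L_x).
\]
As $\lambda(x)$ is a simple eigenvalue, it depends smoothly on $x$, and so does the positive $L^2$-normalized eigenfunction.

\begin{definition}[Stability, Extremality]
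Data $x\in\mathcal D_q$ are \emph{stable} if $\lambda(x)\geq0$ and \emph{strictly stable} if $\lambda(x)>0$. They are \emph{extremal} if $\lambda(x)=0$ and the differential of $\lambda|_{\mathcal D_q}$ at $x$ is a multiple of that of $V$. We write $\mathcal S_q(\rho)\subset\mathcal D_q$ for the open set of strictly stable data of radius less than $\rho\in(0,\infty]$.
\end{definition}

By \eqref{eq:m'}, round data of radius $r$ have $\lambda=nr^{-n}\mm'(r)$, so they are strictly stable exactly if $r>r_e$. The rescaled data $c\cdot x:=(c^2g,\Phi)$ have the same charge as $x$, and
\begin{equation}\label{eq:scaling}
c^2L_{c\cdot x}=-\Delta_g+\tfrac12\scal(g)-c^2\Lambda-c^{2-2n}c_n\phi^2.
\end{equation}
In particular, $\lambda(c\cdot x)\geq c^{-2}\lambda(x)$ for $c\geq1$.

\subsection{Necessary Conditions}
For a variation $\xi=(h,\dot\Phi)$ of given data, we use the weak norm $\|\xi\|:=\|h\|_{L^2}+\|\dot\Phi\|_{H^{-1}}$.

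\begin{lemma}[The Eigenvalue Near Extremal Data]\label{lem:quadratic}
Let $x(t)$ be a smooth path in $\mathcal D_q$ such that $x(0)$ is extremal. Then there is $C>0$ such that, for small $t$,
\[
\lambda(x(t))\leq C\,|V(x(t))-V(x(0))|+C\,\|x(t)-x(0)\|^2 .
\]
\end{lemma}
\begin{proof}
Write $x=x(0)=(g,\Phi)$ and choose $\mu\in\mathbb R$ such that $F:=\lambda-\mu(V-V(x))$ is critical at $x$. We claim that
\begin{equation}\label{eq:hessian}
D^2F_x(\xi,\xi)\leq C\|h\|_{L^2}^2\qquad\text{for all }\xi=(h,\dot\phi\,dV_g)\text{ tangent to }\mathcal D_q.
\end{equation}
Since $F$ is diffeomorphism invariant and $x$ is critical, the Lie derivatives of $x$ lie in the kernel of $D^2F_x$. Subtracting one of them, we may assume $\diver h=0$. This projects $h$ orthogonally, so it does not increase $\|h\|_{L^2}$.

Let $u$ be the normalized eigenfunction of $x$, and let $\tau=\tr h$. Let $N(s)$ be the quadratic form of $L_{x+s\xi}$ evaluated on $f_s=u(1+s\zeta)$, where $\zeta=-\tau/2$. We use the standard variation formulas, see \cite[Chapters~1 and~4]{Besse}. The coefficient of $s$ in $\scal\,dV$ is $-\Delta\tau+O(|h|)$. The coefficient of $s^2$ is $\frac14(|\nabla\tau|^2-|\nabla h|^2)+O(|h|^2)$, up to the divergence of a term bilinear in $h$ and $\nabla h$. Hence the coefficient of $s^2$ in $N(s)$ is
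\[
\int u^2\Big(|\nabla\zeta|^2+\langle\nabla\zeta,\nabla\tau\rangle+\tfrac18|\nabla\tau|^2-\tfrac18|\nabla h|^2-c_n\dot\phi^2\Big)+\int O\big(|h|(|h|+|\nabla h|+|\dot\phi|)\big).
\]
The first three terms add up to $-\frac18|\nabla\tau|^2$. By Young's inequality, $N''(0)\leq C\|h\|^2_{L^2}$. The Rayleigh quotient of $f_s$ bounds $\lambda(x+s\xi)$ from above, with equality at $s=0$. Thus $N(0)=0$ and $N'(0)=\mu DV_x(\xi)=O(\|h\|_{L^2})$. The derivative of its denominator is $O(\|h\|_{L^2})$ as well, and $D^2V_x(\xi,\xi)=O(\|h\|^2_{L^2})$. This proves \eqref{eq:hessian}.

Now let $\xi=x(t)-x(0)$. The function $F$ is smooth on a $C^3$-neighborhood of $x$, so $F(x(t))\leq C\|\xi\|^2+C\|\xi\|_{C^3}^3$ by Taylor's Formula. For $k>3+\frac n2$, interpolation gives
\[
\|\xi\|^3_{C^3}\leq C\|\xi\|_{H^k}^3\leq C\|\xi\|_{H^{-1}}^2\|\xi\|_{H^{3k+2}}\leq C\|\xi\|^2,
\]
since the path is smooth.
\end{proof}

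The next proof uses a constant mean curvature foliation, as in the splitting theorems of \cite{BBN,Galloway}. Lemma~\ref{lem:quadratic} replaces the topological input used there. For $n=2$, compare Mendes~\cite{Mendes}.

\begin{proposition}[Necessary Conditions]\label{prop:necessary}
Horizon data which have an admissible extension are stable and not extremal.
\end{proposition}
\begin{proof}
Consider a hypersurface with induced data $x$, second fundamental form $\mathrm{II}$, and mean curvature $H$. By the Gauss equation and the DEC, its Jacobi operator is $L_x-P$, where
\[
P=\tfrac12\scal(\gamma)-\Lambda-c_n\phi^2+\tfrac12|\mathrm{II}|^2+\tfrac12H^2\geq c_n|E^\top|^2+\tfrac12|\mathrm{II}|^2 .
\]
On $\partial M$ this operator is non-negative, so the data are stable.

Suppose that they are extremal. Then $P=0$ on $\partial M$, and the kernel of the Jacobi operator is spanned by a positive function. By the Implicit Function Theorem, a neighborhood of $\partial M$ is smoothly foliated by hypersurfaces of constant mean curvature $H(t)$. Write $\gamma=v^2dt^2+g(t)$, with $\partial M=\{t=0\}$. Let $x(t)\in\mathcal D_q$ be the data of the leaves, $V(t)$ their volumes, and $u=u(t)$ their normalized eigenfunctions. Then $g'=2v\,\mathrm{II}$ and $\Phi'=-\diver_g(vE^\top)\,dV_g$, so $\int Pu^2\geq c\|x'\|^2$ for some $c>0$.

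Multiply $H'=L_xv-Pv$ by $u^2/v$ and integrate. Since $-\int u^2v^{-1}\Delta v\leq\int|\nabla u|^2$, we obtain
\[
H'(t)\int\frac{u^2}{v}\leq\lambda(x(t))-c\|x'(t)\|^2 .
\]
By Lemma~\ref{lem:quadratic}, the Cauchy--Schwarz Inequality, and $V(t)\geq V(0)$, this gives, with new constants,
\[
H'(t)\leq C\big(V(t)-V(0)\big)+Ct\int_0^t\|x'\|^2-c\|x'(t)\|^2 .
\]
For small $t$, the last two terms together have non-positive integral over $[0,t]$. Hence $V'(t)=H(t)\int v\leq C\int_0^t(V-V(0))$. By Gr\"onwall's Inequality, $V$ is constant near $t=0$. This is impossible as $\partial M$ is strictly outward minimizing.
\end{proof}

\section{Collar extensions}\label{sec:collar}
We first join given data to round data within $\mathcal S_q(\rho)$, and then turn such paths into collars. Since $\mathcal S_q(\rho)$ is open, continuous paths in it can always be replaced by smooth ones.

\subsection{Case $n=2$}
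In this subsection, $a:=-\Lambda\geq0$. The case $\varepsilon=0$ of the following lemma corresponds to the known rigidity of static degenerate horizons, compare \cite{CT}.

\begin{lemma}[Rigidity]\label{lem:rigid}
Let $(g,\phi)$ be horizon data on $\Sp^2$, let $\varepsilon\geq0$, and let $u>0$ solve $\Delta u=(K+a-\phi^2)u$. Set $G:=-\Delta(u^2)+2(a+\phi^2)u^2$. If $\phi u^2$ and $G-2\varepsilon K$ are constant, then the data are round.
\end{lemma}
\begin{proof}
Write $\phi=cu^{-2}$, and let $\mathring\nabla^2u$ be the trace-free Hessian. From $\diver\mathring\nabla^2u=\frac12\nabla\Delta u+K\nabla u$ we get
\[
\diver(u\mathring\nabla^2u)=\tfrac14\nabla\Delta(u^2)+(Ku-\Delta u)\nabla u=-\tfrac14\nabla G .
\]
Therefore $\int\langle\nabla G,\nabla u\rangle=4\int u|\mathring\nabla^2u|^2\geq0$. On the other hand, $K=\Delta u/u-a+c^2u^{-4}$ gives
\begin{equation}\label{eq:Ku}
\int\langle\nabla K,\nabla u\rangle=-\int\Big(\frac{(\Delta u)^2}{u}+\frac{4c^2|\nabla u|^2}{u^5}\Big)\leq0 .
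\end{equation}
If $\varepsilon>0$, then $\nabla G=2\varepsilon\nabla K$ forces equality in \eqref{eq:Ku}. If $\varepsilon=0$, then $\nabla u$ is a conformal Killing field, and equality holds by the Kazdan--Warner identity \cite{BE}. In both cases $u$ is constant, and hence so are $\phi$ and $K$.
\end{proof}

\begin{corollary}[Extremal Data for $n=2$]\label{cor:extremal}
Stable data on $\Sp^2$ have radius $r\geq r_e$. They are extremal if and only if $r=r_e$, and then they are round.
\end{corollary}
\begin{proof}
As in Gibbons' area-charge inequality~\cite{Gibbons}, the test function $1$ gives $\lambda V\leq4\pi+aV-(4\pi q)^2/V$. Thus round data maximize $\lambda$ for given area and charge. It follows that stable data have $r\geq r_e$, and that they are extremal if $r=r_e$. Conversely, let the data be extremal, with eigenfunction $u$. Varying $\Phi$ shows that $\phi u^2$ is constant. Varying $g$ conformally with fixed $\Phi$ shows that $G$ is constant. By Lemma~\ref{lem:rigid} the data are round, and $\lambda=0$ gives $r=r_e$.
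\end{proof}

We need some classical facts about $(\Sp^2,g_*)$. By Trudinger's inequality, $w\mapsto e^w$ is a smooth map from $H^1$ to $L^p$ for every $p<\infty$, and it takes weakly convergent sequences to convergent ones. The \emph{Liouville energy}
\[
\mathcal L(w):=\int\big(|\nabla w|^2+2w\big)-4\pi\log\Big(\frac1{4\pi}\int e^{2w}\Big)
\]
is non-negative, and it is unchanged when $e^{2w}g_*$ is pulled back by a M\"obius transformation \cite{Onofri}. By Hersch's lemma, an orientation preserving M\"obius transformation moves the center of mass of $e^{2w}dV_{g_*}$ to the origin of $\mathbb R^3$. For such \emph{balanced} $w$, Aubin's inequality~\cite{Aubin} gives
\begin{equation}\label{eq:aubin}
\mathcal L(w)\geq\tfrac14\int|\nabla w|^2-C .
\end{equation}

\begin{theorem}[Existence of Paths, $n=2$]\label{thm:path2}
Any strictly stable data on $\Sp^2$ are joined to round data by a path of strictly stable data of constant area and charge.
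\end{theorem}
\begin{proof}
Let $V$ be the area and $q$ the charge. We may assume that $q\geq0$ and, by the Uniformization Theorem, that the metric is a pointwise multiple of $g_*$. All operators and integrals refer to $g_*$. For data $(e^{2w}g_*,\phi)$, put
\begin{equation}\label{eq:k}
k=1-\Delta w+ae^{2w},\qquad\eta=\phi e^w .
\end{equation}
The quadratic form of $L$ is then $\int|\nabla f|^2+(k-\eta^2)f^2$. The data are stable if and only if
\begin{equation}\label{eq:S}
S:=k-\diver X-|X|^2-\eta^2\geq0
\end{equation}
for some vector field $X$. Indeed, \eqref{eq:S} bounds the quadratic form from below by $\int|\nabla f-fX|^2$. Conversely, one can take $X=\nabla\log u$ for the first eigenfunction $u$.

\step{Step 1: A convex set.}
We claim that $w\mapsto k$ is a diffeomorphism
\[
\Big\{w\in H^1:\int e^{2w}=V\Big\}\longrightarrow\{k\in H^{-1}:\langle k,1\rangle=4\pi+aV\}.
\]
Given $k$, the solution $w$ is the unique critical point of the strictly convex, coercive functional $\frac12\int|\nabla w|^2+\frac{aV}2\log\int e^{2w}-\langle k-1,w\rangle$ on $H^1/\mathbb R$, normalized by its area. The differential $-\Delta+2ae^{2w}$ is an isomorphism of the tangent spaces by the Lax--Milgram Theorem. This proves the claim. Moreover, $\|\nabla(w-\tilde w)\|_{L^2}^2\leq\langle k-\tilde k,w-\tilde w\rangle$, so bounded sets of $k$ give bounded sets of $w$. By uniqueness, $k\mapsto w$ therefore preserves weak convergence. By elliptic regularity, it takes smooth families of smooth functions to such families.

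Let $\widehat{\mathcal P}$ be the set of $(k,X,\eta)\in H^{-1}\times L^2\times L^2$ which satisfy \eqref{eq:S} in the sense of distributions. Let $\mathcal P$ be the subset where $\langle k,1\rangle=4\pi+aV$. Both sets are closed and convex. On $\mathcal P$, we have $\int|X|^2+\eta^2\leq4\pi+aV$. Smooth triples are dense in $\mathcal P$, as one sees by averaging over rotations close to the identity. On $\mathcal P$, define the smooth functionals
\[
Q:=\int\eta e^w,\qquad J:=Q-\varepsilon\mathcal L(w).
\]
Both are bounded from above.

Adding a small positive constant to the given function $\phi$ preserves stability. This yields a smooth triple $P_0\in\mathcal P$ with $Q>4\pi q$. Fix $\varepsilon>0$ such that $J(P_0)>4\pi q$. Let $\mathcal C$ be the path component of $P_0$ in $\{J>4\pi q\}\subset\mathcal P$, with respect to the norm topology. It is relatively open in $\mathcal P$.

\step{Step 2: $J$ attains its supremum $J_*$ on $\mathcal C$.}
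Take a maximizing sequence of smooth $P_j\in\mathcal C$. M\"obius transformations act on smooth triples by pulling back the metric $e^{2w}g_*$, the function $\phi$, and the $1$-form dual to $X$. This action preserves \eqref{eq:S} and $J$. The orientation preserving ones form a connected group, so we may assume that the $w_j$ are balanced. Since $\mathcal L(w_j)$ is bounded, \eqref{eq:aubin} shows that $P_j$ is bounded. After passing to a subsequence, $P_j\rightharpoonup P\in\mathcal P$.

Let $|\cdot|_{-1}$ be the Hilbert seminorm on $H^{-1}$ which vanishes on constants and satisfies $|\Delta w|_{-1}=\|\nabla w\|_{L^2}$. Then $\int|\nabla w|^2=|k-ae^{2w}|_{-1}^2$. Expanding the square shows that $J$ is the sum of the concave functional $-\varepsilon|k|_{-1}^2$ and a weakly sequentially continuous functional. Consequently $J(P)\geq J_*$ and, for any $s_j\in[0,1]$,
\[
J\big((1-s_j)P+s_jP_j\big)\geq(1-s_j)J(P)+s_jJ(P_j)-o(1)\geq J_*-o(1).
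\]
For large $j$, the whole segment from $P_j$ to $P$ thus lies in $\{J>4\pi q\}$. Hence $P=(k,X,\eta)$ belongs to $\mathcal C$ and maximizes $J$ there.

\step{Step 3: The Euler--Lagrange equations.}
There is $z\in H^1$, determined up to a constant, such that $DJ_P(\dot k,\dot X,\dot\eta)=\int e^w\dot\eta-\langle\dot k,z\rangle$. Since $\dot k=(-\Delta+2ae^{2w})\dot w$ with $\int e^{2w}\dot w=0$, each such $z$ satisfies
\begin{equation}\label{eq:EL1}
-\Delta z+2ae^{2w}z+\eta e^w-2\varepsilon(1-\Delta w)=\beta e^{2w}
\end{equation}
for some $\beta\in\mathbb R$. By Step 2 and convexity, $P$ maximizes the linear functional
\[
\ell(\tilde k,\tilde X,\tilde\eta):=\int e^w\tilde\eta-\langle\tilde k,z\rangle
\]
on $\mathcal P$. The supremum of $\ell$ over $\widehat{\mathcal P}\cap\{\langle\tilde k,1\rangle=\tau\}$ is a concave function of $\tau>0$ which is finite at $4\pi+aV$, so it has a supporting line there. Adding its slope to $z$, we arrange that $P$ maximizes $\ell$ on all of $\widehat{\mathcal P}$.

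We may add any smooth non-negative function to $k$, so $z\geq0$. We may also add smooth terms to $X$ and $\eta$ and adjust $k$ so that $S$ is unchanged. This gives
\begin{equation}\label{eq:EL2}
2z\eta=e^w,\qquad\nabla z=2zX\qquad\text{almost everywhere}.
\end{equation}
In particular, $z>0$ almost everywhere. As $\delta\searrow0$, the gradient of $\frac12\log(z+\delta)$ converges to $X$ in $L^2$. By the Poincar\'e Inequality, $\psi:=\frac12\log z$ lies in $H^1$, and $\nabla\psi=X$.

Next we show that $S=0$. As $0\leq S\leq k-\diver X$, we have $|\langle S,f\rangle|\leq\langle k-\diver X,|f|\rangle$ for smooth $f$. Thus $S\in H^{-1}$ and $(k-S,X,\eta)\in\widehat{\mathcal P}$. Maximality gives $\langle S,z\rangle\leq0$, and therefore
\[
0\leq\Big\langle S,\frac z{z+\delta}\Big\rangle\leq\frac1\delta\langle S,z\rangle\leq0 .
\]
By \eqref{eq:EL2} and dominated convergence, $z/(z+\delta)\to1$ in $H^1$. Hence $\langle S,1\rangle=0$, and so $S=0$.

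\step{Step 4: Regularity.}
We have $z=e^{2\psi}$ and $\eta=\frac12e^{w-2\psi}$. Thus \eqref{eq:EL1} and $S=0$ take the form
\begin{equation}\label{eq:system}
\Delta(z-2\varepsilon w)=F_1,\qquad\Delta(w+\psi)+|\nabla\psi|^2=F_2 ,
\end{equation}
where $F_1,F_2$ are linear combinations of functions $e^{iw+j\psi}$ with $i,j\in\mathbb Z$. By Trudinger's inequality, they lie in $L^p$ for all $p<\infty$. Eliminating $\Delta w$ gives
\[
\diver\big((z+\varepsilon)\nabla\psi\big)+\varepsilon|\nabla\psi|^2=F:=\tfrac12F_1+\varepsilon F_2 .
\]
This equation can be multiplied by $b:=\sqrt{z/(z+\varepsilon)}\in H^1\cap L^\infty$. Since $(z+\varepsilon)\nabla b=\varepsilon b\nabla\psi$, it becomes
\begin{equation}\label{eq:Theta}
\Delta\Theta=bF,\qquad\Theta:=\int_0^{\sqrt z}\sqrt{s^2+\varepsilon}\,ds\in H^1 .
\end{equation}
So $\Theta\in W^{2,p}$ for all $p<\infty$. Moreover, $\varepsilon b\leq\Theta$, whence $|\Delta\Theta|\leq\varepsilon^{-1}|F|\Theta$. By the Harnack Inequality for potentials in $L^p$, $\Theta$ is positive everywhere. Now \eqref{eq:Theta} and the first equation in \eqref{eq:system} form a semilinear system with smooth right-hand side for the continuous unknowns $\Theta$ and $z-2\varepsilon w$. Hence $w$ and $\psi$ are smooth.

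\step{Step 5: Conclusion.}
By $S=0$, \eqref{eq:EL1}, and \eqref{eq:EL2}, the data $(e^{2w}g_*,\eta e^{-w})$ and the function $u=\sqrt z$ satisfy the hypotheses of Lemma~\ref{lem:rigid}, with $\phi u^2=\frac12$. So these data are round. Join $P_0$ to $P$ in $\mathcal C$ by a polygonal path with smooth vertices. This gives a path of smooth stable data of area $V$ with $Q\geq J>4\pi q$. Multiply $\phi$ by $4\pi q/Q\in[0,1)$ along the path. The charge becomes $q$, and the data become strictly stable because $\phi\not\equiv0$. The new initial point has the given metric. As $\lambda$ is concave in $\phi$, the segment joining it to the given data is strictly stable as well.
\end{proof}

\subsection{A Conformal Approach for $n\geq3$}
Let $\tilde x=(U^{\frac4{n-2}}g,\sigma\,dV_g)$, where $U>0$. By the conformal covariance of the conformal Laplacian, the quadratic form of $L_{\tilde x}$ evaluated on $f/U$ is
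\begin{equation}\label{eq:conformal}
\int\Big[|\nabla f|^2+\Big(\tfrac12\scal(g)-\frac n{n-2}\frac{\Delta U}U-\Lambda U^{\frac4{n-2}}-c_n\sigma^2U^{-\frac{4(n-1)}{n-2}}\Big)f^2\Big]dV_g .
\end{equation}
We use this to show that any amount of charge can be stored at almost no cost.

\begin{lemma}[Storing the Charge]\label{lem:spike}
Let $n\geq3$ and $q\in\mathbb R$. Let $\{g(t)\}_{t\in[0,1]}$ be a smooth path of metrics of radius less than $\rho$ with $\lambda(g(t),0)>0$. Then $\mathcal S_q(\rho)$ contains a path $\tilde x(t)$ whose metrics are conformal to $g(t)$. Moreover, any two data $x_i=(g(i),\Phi_i)\in\mathcal S_q(\rho)$, $i=0,1$, are joined in $\mathcal S_q(\rho)$.
\end{lemma}
\begin{proof}
Fix $o\in\Sp^n$. Let $\varrho_t$ be a smooth family of functions which are positive away from $o$ and equal to $\operatorname{dist}_{g(t)}(o,\cdot)^2$ near $o$. For $\theta,\varepsilon>0$, put
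\[
B=B_t:=\Big(\frac{\varepsilon^2}{\varrho_t+\delta^2}\Big)^{\frac{n-2}4},\qquad\delta:=\exp(-\theta\varepsilon^{-n}).
\]
As $\varepsilon\to0$, uniformly in $t$,
\[
\int B^{\frac{2n}{n-2}}dV_{g(t)}=\varepsilon^n\big(\omega_{n-1}\log(1/\delta)+O(1)\big)\longrightarrow\omega_{n-1}\theta .
\]
By Minkowski's Inequality, we can fix $\theta$ such that all metrics $(1+sB)^{\frac4{n-2}}g(t)$, $s\in[0,1]$, have radius less than $\rho$ once $\varepsilon$ is small. Next,
\[
-\Delta B=\frac{n-2}4\,\frac B{\varrho+\delta^2}\Big(\Delta\varrho-\frac{n+2}4\,\frac{|\nabla\varrho|^2}{\varrho+\delta^2}\Big).
\]
Since $\Delta\varrho(o)=2n$ and $|\nabla\varrho|^2=4\varrho$ near $o$, the bracket is at least $\frac12$ on a fixed neighborhood of $o$. Hence, on all of $\Sp^n$,
\begin{equation}\label{eq:B}
-\Delta B\geq\frac{n-2}{8\varepsilon^2}B^{\frac{n+2}{n-2}}-C\varepsilon^{\frac{n-2}2}.
\end{equation}
Let $U=1+B$, and let $\sigma$ be the multiple of $B^{\frac{2n}{n-2}}$ with integral $\omega_nq$. Since $B\leq U$,
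\[
\sigma^2U^{-\frac{4(n-1)}{n-2}}\leq CB^{\frac{n+2}{n-2}}U^{-1},
\]
with $C$ independent of $\varepsilon$. By \eqref{eq:conformal}, \eqref{eq:B}, and $U\geq1$, the resulting data $\tilde x(t)$ are strictly stable for small $\varepsilon$. For the same reasons, so are the data $((1+sB_i)^{\frac4{n-2}}g(i),\Phi_i)$ for $s\in[0,1]$ and $i=0,1$. At $s=1$ these have the same metric as $\tilde x(i)$, so they are joined to $\tilde x(i)$ by a segment, $\lambda$ being concave in $\phi$.
\end{proof}

It remains to study uncharged data. Let $Y(g)$ be the Yamabe constant, that is, the infimum of $\int\scal\,dV$ over the metrics of unit volume conformal to $g$. It is continuous in $g$ \cite[Proposition~4.31]{Besse}. Set
\[
\lambda_o(g):=\lambda_1\big(-\Delta_g+\tfrac12\scal(g)\big),\qquad\bar\lambda(g):=2\lambda_o(g)\,|\Sp^n|_g^{2/n}.
\]
For the relation between such normalized eigenvalues and $Y$, compare \cite{AIL}.

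\begin{lemma}[Paths in a Conformal Class]\label{lem:class}
Let $n\geq3$ and $y\leq0$. The set of metrics conformal to $g$ with $\bar\lambda>y$ is non-empty if and only if $Y(g)>y$, and it is then path connected.
\end{lemma}
\begin{proof}
If $\bar\lambda>0$, then $Y>0$. If $\bar\lambda\leq0$, then $Y\geq\bar\lambda$ by H\"older's Inequality. Since a Yamabe metric has $\bar\lambda=Y$, the first claim follows. The expression $-\Delta U/U$ in \eqref{eq:conformal} is concave in $\log U$. Hence the subsets $\{\lambda_o>0\}$ and $\{\lambda_o\geq0\}$ of the conformal class are path connected, as in \cite{CCGP,MS}.

Now let $g$ have unit volume and $\lambda_o(g)<0$. We will join it, by conformal metrics with $\bar\lambda\geq\bar\lambda(g)$, either to a metric with $\lambda_o=0$ or to a metric of constant negative scalar curvature. This suffices: the first case forces $Y\geq0$, the second forces $Y<0$, and in the second case the endpoint is unique up to scaling.

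For $s\in[0,1]$, put $p=\frac{4s}{n-2}$, $\alpha=1+\frac{ns}{n-2}$, and $\beta=1+\frac{ns^2}{n-2}$. Consider the following equations for a function $\psi$ and a constant $\mu$:
\begin{equation}\label{eq:continuity}
-\alpha\Delta\psi-\beta|\nabla\psi|^2+\tfrac12\scal(g)=\mu e^{p\psi},\qquad\int e^{(2+p)\psi}=1 .
\end{equation}
By \eqref{eq:conformal} with $U=e^{s\psi}$ and $f=e^\psi$, they imply that $g_s:=e^{p\psi}g$ has $\lambda_o(g_s)=\mu$. For $s=0$, they are solved by the logarithm of the first eigenfunction of $g$. H\"older's Inequality gives $\int f^2\leq1$, and also $|\Sp^n|_{g_s}\leq1$ because $\frac{np}2\leq2+p$. Multiplying \eqref{eq:continuity} by $f^2$ and using $2\alpha-\beta\geq1$, we find
\[
\mu=\int(2\alpha-\beta)|\nabla f|^2+\tfrac12\scal(g)f^2\geq\lambda_o(g)\int f^2\geq\lambda_o(g).
\]
Thus $\bar\lambda(g_s)\geq\bar\lambda(g)$ as long as $\mu\leq0$.

At a solution with $\mu\leq0$, an element $(\dot\psi,\dot\mu)$ of the kernel of the linearization satisfies
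\[
-\alpha\Delta\dot\psi-2\beta\langle\nabla\psi,\nabla\dot\psi\rangle-\mu pe^{p\psi}\dot\psi=\dot\mu e^{p\psi},\qquad\min\dot\psi\leq0\leq\max\dot\psi .
\]
Evaluating at a maximum and a minimum gives $\dot\mu=0$, and the Strong Maximum Principle then gives $\dot\psi=0$. The linearization has index zero, so it is invertible.

The solutions with $\mu\leq0$ also form a compact set. Indeed, $v=e^{\beta\psi/\alpha}$ satisfies
\[
-\Delta v=\beta\alpha^{-2}\big(\mu e^{p\psi}-\tfrac12\scal(g)\big)v\leq Cv,\qquad\|v\|_{L^2}\leq1\leq\max v .
\]
So $v$ is bounded above by the estimate for subsolutions, and then bounded away from zero by the Harnack Inequality. Elliptic estimates bound all its derivatives. Hence the branch of solutions starting at $s=0$ continues until $\mu=0$ or $s=1$. For $s=1$, \eqref{eq:continuity} says that $\scal(g_1)=2\mu$.
\end{proof}

\begin{proposition}[Existence of Paths, $n\geq3$]\label{prop:pathn}
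Let $n\geq3$, $r_e<\rho<\infty$, and $y:=2\Lambda(\omega_n\rho^n)^{2/n}$. Every $(g,\Phi)\in\mathcal S_q(\rho)$ has $Y(g)>y$. If $g$ is joined to a round metric by metrics with $Y>y$, then $(g,\Phi)$ is joined to round data in $\mathcal S_q(\rho)$.
\end{proposition}
\begin{proof}
We have $\lambda_o(g)>\Lambda$, so $\bar\lambda(g)>y$ and thus $Y(g)>y$. By Lemma~\ref{lem:class} and compactness, the given path splits into finitely many pieces, each of which satisfies $\bar\lambda>y$ after multiplication by a fixed conformal factor. Connecting the pieces by Lemma~\ref{lem:class}, we join $g$ to a round metric within $\{\bar\lambda>y\}$. Rescale this path to a constant radius $\rho'\in(r_e,\rho)$. If $\rho'$ is close to $\rho$, then $\lambda_o>\Lambda$ along it. This inequality also holds while $g$ is scaled up to radius $\rho'$. Round data of radius $\rho'$ lie in $\mathcal S_q(\rho)$, so Lemma~\ref{lem:spike} applies.
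\end{proof}

\subsection{Case $n=3$}
Marques~\cite{Marques} proved that the metrics of positive scalar curvature on $\Sp^3$ form a path connected space. We extend this to negative lower bounds for $Y$. We combine his backward induction along Ricci flow with surgery with a version for paths of Kobayashi's connected sum estimate~\cite{Kobayashi}.

The \emph{standard cap} is a fixed rotationally symmetric metric of positive scalar curvature on a closed $3$-ball which smoothly closes off a round half-cylinder. By an \emph{$\epsilon$-surgery} we mean the following operation. One cuts along the central sphere of a neck $[-1,1]\times\Sp^2$ and attaches a ball to each side, without changing the metric outside the balls. After one common rescaling, the metrics on the neck and on the balls are required to be $\epsilon$-close in $C^2$ to the round cylinder and the standard cap. We write $f_-=\max\{-f,0\}$, and use Perelman's results in the following form; see \cite[Chapters~13--18]{MT} and the description in \cite[Section~2]{Marques}.

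\begin{theorem}[Ricci Flow with Surgery, \cite{Perelman,MT}]\label{thm:perelman}
Let $g$ be a metric on $\Sp^3$ and let $\epsilon>0$. There are times $0=t_0<\dots<t_k$ and Ricci flows $(M_j,g(t))_{t\in[t_j,t_{j+1})}$ on closed manifolds, starting at $(\Sp^3,g)$, with the following properties, where $M_k:=\emptyset$.
\begin{enumerate}
\item For $t$ close to $t_{j+1}$, finitely many disjoint $\epsilon$-surgeries decompose $(M_j,g(t))$ into components of positive scalar curvature, which are discarded, and components which converge smoothly to those of $(M_{j+1},g(t_{j+1}))$ as $t\nearrow t_{j+1}$.
\item Passing at time $t_{j+1}$ from a component of $M_j$ to the union of the resulting components of $M_{j+1}$ increases neither the volume nor $\max\scal_-$.
\end{enumerate}
\end{theorem}

All components which occur here are $3$-spheres, by Alexander's Theorem.

\begin{theorem}[Existence of Paths, $n=3$]\label{thm:path3}
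Let $y\leq0$. Every metric on $\Sp^3$ with $Y>y$ is joined to a round metric by metrics with $Y>y$.
\end{theorem}
\begin{proof}
For $y=0$, this is Marques' theorem after a conformal change. For a metric $g$ on a $3$-sphere, put $N(g):=\int\scal_-^{3/2}dV_g$. By H\"older's Inequality, $Y(g)_-^{3/2}$ is the minimum of $N$ on the conformal class. Let $I(g)$ be the infimum of $\max_tY(g_t)_-^{3/2}$ over all paths $g_t$ from $g$ to a round metric. It suffices to prove $I=Y_-^{3/2}$.

The function $I$ is conformally invariant and vanishes if $\scal>0$. It is continuous, since $I\geq Y_-^{3/2}$ and $Y$ is continuous. Furthermore, $\hat I:=\max\{I,N\}$ is constant along any path on which $N$ is constant.

\step{Step 1: Connected sums.}
For $i=1,2$, let $g_i$ be a metric on a $3$-sphere which is conformal to the Euclidean metric $\delta$ in a chart $z_i$ around a point. For small $\tau$, remove the balls $\{|z_i|<\tau\}$ and glue by $z_2=\tau^2z_1/|z_1|^2$. We claim that the resulting conformal class $C_\tau$ satisfies
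\begin{equation}\label{eq:sum}
\limsup_{\tau\to0}I(C_\tau)\leq I(g_1)+I(g_2).
\end{equation}
We may assume that $g_i=\delta$ near $z_i=0$. Let $\kappa>0$, and choose smooth paths $g_i(t)$ from $g_i$ to round metrics along which $Y_-^{3/2}<I(g_i)+\kappa$. After pulling back by an isotopy, $z_i$ is a normal chart for every $g_i(t)$ near the origin. By compactness, there are finitely many conformal factors such that, for each $t$, one of them turns $g_i(t)$ into a metric with $N<I(g_i)+\kappa$.

Let $\chi$ be a radial cut-off function equal to $1$ near the origin. Replace $g_i(t)$ by $g_i(t)+\chi(z_i/s)(\delta-g_i(t))$. This does not change $g_i(0)$. Since $g_i(t)=\delta+O(|z_i|^2)$, the new metrics stay bounded in $C^2$ as $s\to0$, while the change is confined to shrinking balls. So for small $s$, the chosen conformal metrics have $N<I(g_i)+2\kappa$. Now all $g_i(t)$ equal $\delta$ on a fixed ball, and we obtain a path of conformal classes $C_\tau(t)$. The metrics $g_i(1)$ are locally conformally flat, being rotationally symmetric where they were changed. Hence $C_\tau(1)$ contains a round metric by Kuiper's Theorem.

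On the fixed ball, write the chosen conformal metrics as $U_i^4\delta$, and let $\chi$ now be supported in this ball. Represent $C_\tau(t)$ by these metrics away from the gluing region, and on it by $U^4|dz_1|^2$, where
\[
U=\chi(z_2)U_1(z_1)+\chi(z_1)\frac\tau{|z_1|}U_2(z_2).
\]
This metric is defined symmetrically in the two charts. On $\{|z_1|\geq\tau\}$, the first summand is $U_1$. The Laplacian of $\frac\tau{|z_1|}U_2(z_2)$ is $\frac{\tau^5}{|z_1|^5}(\Delta U_2)(z_2)$. So on this set, the second summand and its Laplacian are bounded and tend to zero locally uniformly away from the origin. Since $\scal_-^{3/2}dV=(-8\Delta U/U)_-^{3/2}dz_1$, we get $N<I(g_1)+I(g_2)+5\kappa$ for small $\tau$ and all $t$. This proves \eqref{eq:sum}.

\step{Step 2: One surgery.}
If $\epsilon$ is small and an $\epsilon$-surgery splits $g$ into $g_1$ and $g_2$, then
\begin{equation}\label{eq:surgery}
\hat I(g)\leq\hat I(g_1)+\hat I(g_2).
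\end{equation}
To see this, interpolate linearly with the models, using one cut-off function on the neck for all three metrics. This makes the middle half of the neck exactly cylindrical and the balls exactly standard. The scalar curvature stays positive in these regions, so $N$ and $\hat I$ are unchanged, and $N(g)=N(g_1)+N(g_2)$. Lengthening the cylinder does not change $\hat I(g)$ either. A standard cap without its tip is equivariantly conformal to a half-cylinder. So the lengthened metrics represent the classes $C_\tau$ formed at the tips, and \eqref{eq:sum} gives \eqref{eq:surgery}.

\step{Step 3: Backward induction.}
Let $\Pi:=(\max\scal_-)^{3/2}\operatorname{Vol}$, so that $\Pi\geq N\geq Y_-^{3/2}$. Under Ricci flow, $(\min\scal)'\geq\frac23(\min\scal)^2$ and $\operatorname{Vol}'\leq-(\min\scal)\operatorname{Vol}$. Hence $\Pi$ is non-increasing.

We show that $I\leq\Pi$ on every component of the flow in Theorem~\ref{thm:perelman}. Assume this for $M_{j+1}$. Let $\Sigma$ be a component of $M_j$, let $\Sigma_1,\dots,\Sigma_l$ be the resulting components of $M_{j+1}$, and let $t\in[t_j,t_{j+1})$. The discarded components have $\hat I=0$, so \eqref{eq:surgery} gives
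\[
\limsup_{t'\nearrow t_{j+1}}I(\Sigma,g(t'))\leq\sum_i\hat I(\Sigma_i)\leq\sum_i\Pi(\Sigma_i)\leq\Pi(\Sigma,g(t)).
\]
Following the flow from $t$ to $t'$, we conclude that $I(\Sigma,g(t))\leq\Pi(\Sigma,g(t))$. Thus $I\leq\Pi$ for every metric on $\Sp^3$. For a Yamabe metric, $\Pi=Y_-^{3/2}$, and the proof is complete.
\end{proof}

\subsection{Constructing the Collar Extension}
The collar below is that of Mantoulidis and Schoen~\cite{MS}, with the treatment of a degenerate boundary due to Chau and Martens~\cite{ChM}. Unlike in \cite{ACC,CCGP}, the electric field has a tangential part, which transports charge along the spheres.

\begin{lemma}[Collar Extension]\label{lem:collar}
Let $\{x(t)\}_{t\in[0,1]}$ be a smooth path in $\mathcal D_q$ with radii $r(t)$, and let $u>0$ be smooth on $[0,1]\times\Sp^n$. Assume that one of the following holds:
\begin{enumerate}
\item $L_{x(t)}u>0$ for all $t$, or
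\item $L_{x(t)}u\geq ct^2$ for some $c>0$, $x'(0)=0$, and $r(t)=r(0)+O(t^4)$.
\end{enumerate}
After pulling back $x(t)=(g(t),\phi(t))$ and $u$ by an isotopy, the following holds for large $A$. The metric $\gamma=A^2u^2dt^2+g(t)$, with normal $\nu=(Au)^{-1}\partial_t$, carries a divergence-free field $E$ with $\gamma(E,\nu)=\phi$ such that the DEC holds, strictly for $t>0$. The coordinate spheres have mean curvature $nr'/(Aur)$, and $r^{-n}\nu$ is divergence-free.

On intervals where $x(t)$ changes only by rescaling, the isotopy is constant and $E=\phi\nu$.
\end{lemma}
\begin{proof}
Put $T=2nr'/r$. Solve $\Delta_{g(t)}\xi=\frac12(T-\tr_gg')$, whose right-hand side has integral zero, and pull back by the flow of $\nabla\xi$. Afterwards, $\tr_gg'=T$. This gives the claims about the mean curvature and about $r^{-n}\nu$. In Case~(2), $\nabla\xi$ vanishes at $t=0$, so $x'(0)=0$ still holds.

As the charge is constant, we can solve $\Delta_{g(t)}\beta\,dV_{g(t)}=-\Phi'(t)$. Then $E:=\phi\nu+(Au)^{-1}\nabla\beta$ is divergence-free. From $\scal(\gamma)=\scal(g)-2u^{-1}\Delta u-2\nu(H)-H^2-|\mathrm{II}|^2$, we obtain
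\begin{align*}
\scal(\gamma)-2\Lambda-2c_n|E|^2&=\frac{2L_{x(t)}u}u\\
&\quad-\frac1{A^2u^2}\Big(T'+\frac{T^2}4-\frac{u'}uT+\frac{|g'|^2}4+2c_n|\nabla\beta|^2\Big).
\end{align*}
The bracket is bounded and independent of $A$, and it is $O(t^2)$ in Case~(2). So the first term dominates for large $A$. Where $x(t)$ changes only by rescaling, $\nabla\xi=\nabla\beta=0$.
\end{proof}

\section{Gluing methods}\label{sec:gluing}
A rotationally symmetric end can be attached by the gluing results in \cite[Section~4]{CCGP}. In our situation, it is quicker to extend the generalized Hawking mass.

\begin{lemma}[Gluing to $\Lambda$-Reissner--Nordstr\"om Manifolds]\label{lem:end}
Suppose that a collar as in Lemma~\ref{lem:collar} is rotationally symmetric near $t=1$, with $r(1)=\rho>r_e$ and $r'(1)>0$. Let $m>\mm(\rho)$. Then the collar can be smoothly continued by a complete end of the form \eqref{eq:RN} on $[\rho,\infty)\times\Sp^n$, with some $p>0$, which satisfies the DEC and eventually agrees with the $\Lambda$-Reissner--Nordstr\"om manifold of mass $m$ and charge $q$.
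\end{lemma}
\begin{proof}
Near $t=1$, the collar has the form \eqref{eq:RN}. Write $p=2r^{1-n}(\mm-\mathcal M)$ with a function $\mathcal M(r)<\mm(r)$. Since $\scal(\gamma)=nr^{-n}(r^{n-1}(1-p))'$, we have
\[
\scal(\gamma)-2\Lambda-2c_n|E|^2=2nr^{-n}\mathcal M'(r).
\]
Thus $\mathcal M'(\rho)>0$ and $\mathcal M(\rho)<\mm(\rho)<m$. On $[\rho,\infty)$, the function $\mm$ increases to infinity. So $\mathcal M$ has a smooth non-decreasing extension which stays below $\mm$ and equals $m$ for large $r$.
\end{proof}

The remaining lemmas are needed only for $\Lambda=0$ and $n\geq4$. A \emph{fill-in} of $(\Sp^n,g)$ is a compact connected manifold of positive scalar curvature whose boundary is isometric to $(\Sp^n,g)$ and strictly mean convex with respect to the outward normal.

\begin{lemma}[Cylindrical Boundary, \cite{BMN}]\label{lem:cylinder}
Let $(W,\gamma)$ be compact with $\scal(\gamma)>0$, and let $\Sigma$ be a strictly mean convex boundary component with induced metric $g$. Let $u>0$ satisfy $-\Delta_gu+\frac12\scal(g)u>0$. Then $\gamma$ can be changed in an arbitrarily small neighborhood of $\Sigma$, keeping $\scal>0$, so that it has the form $u^2dt^2+g$ near $\Sigma$.
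\end{lemma}
\begin{proof}
Choose collar coordinates in which $\tilde\gamma=u^2dt^2+g$ agrees with $\gamma$ at each point of $\Sigma$. Then $\scal(\tilde\gamma)>0$ and $H_\gamma>H_{\tilde\gamma}=0$ on $\Sigma$. In this situation, for any $\epsilon>0$, \cite[Theorem~5]{BMN} provides a metric which equals $\tilde\gamma$ near $\Sigma$, equals $\gamma$ outside a given neighborhood, and has $\scal\geq\min\{\scal(\gamma),\scal(\tilde\gamma)\}-\epsilon$.
\end{proof}

\begin{lemma}[Fill-Ins from Extensions]\label{lem:fillin}
If $\Lambda=0$ and $(g_o,\phi_o)$ has an admissible extension, then $(\Sp^n,g_o)$ has a fill-in.
\end{lemma}
\begin{proof}
Cut the extension $(M,\gamma)$ along a large coordinate sphere $\Sigma$ and keep the compact part. Then $\Sigma$ is strictly mean convex. Up to scale its metric is $C^2$-close to $g_*$, so it is joined to a round metric by metrics with $\scal>0$. Solve $-\Delta\zeta=1$ with $\zeta=0$ on $\partial M$ and $\zeta=-C$ on $\Sigma$. By the Hopf Lemma, the derivative of $\zeta$ along the normal pointing out of $M$ is positive on $\partial M$ if $C$ is large. For small $\epsilon>0$, the metric $(1+\epsilon\zeta)^{\frac4{n-1}}\gamma$ has $\scal>0$ and strictly mean convex boundary. It induces $g_o$ on $\partial M$ and a constant multiple of the old metric on $\Sigma$. Make it a product near $\Sigma$ by Lemma~\ref{lem:cylinder}. Attach a collar from Lemma~\ref{lem:collar}, with $\phi=0$ and $u=1$, which ends in a round cylinder. Finally, close it off by a rotationally symmetric cap with $\scal>0$.
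\end{proof}

The idea of passing through a greatly enlarged bordism is taken from Li and Mantoulidis~\cite{LM}.

\begin{lemma}[Enlarged Bordisms]\label{lem:bordism}
Let $\Lambda=0$ and $r_o>0$. Let $x_1=(g_1,\phi_1)\in\mathcal D_q$ be strictly stable, and suppose that $g_1$ has a fill-in. Then there are round data $x_2=(g_2,\phi_2)\in\mathcal D_q$, positive functions $u_1$ and $u_2=1$, and a compact connected manifold $W$ with two boundary spheres such that the following holds for all large $c$.

There is an electrically charged structure $(\gamma,E)$ on $W$ satisfying the strict DEC, and a divergence-free field $Z$ with $|Z|<1$. Near the $i$-th boundary component,
\[
\gamma=u_i^2dt^2+c^2g_i,\qquad E=c^{-n}\phi_i\nu,\qquad Z=\Big(\frac{r_o}{cr_i}\Big)^n\nu,
\]
where $r_i$ is the radius of $g_i$, and $\nu=u_i^{-1}\partial_t$ points into $W$ for $i=1$ and out of $W$ for $i=2$.
\end{lemma}
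\begin{proof}
Let $W$ be the interior connected sum of the fill-in with a geodesic ball in the round $(n+1)$-sphere which is smaller than a hemisphere. By Gromov and Lawson~\cite{GL}, $W$ has a metric $\gamma_W$ with $\scal>0$ which is unchanged near the boundary. Let $g_2$ be the round metric on the new boundary component. Let $u_1$ be the first eigenfunction of $-\Delta_{g_1}+\frac12\scal(g_1)$; its eigenvalue is positive. By Lemma~\ref{lem:cylinder}, we may assume that $\gamma_W=u_i^2dt^2+g_i$ near the boundary.

The fields $\phi_i\nu$ are divergence-free there and have the same flux. Any smooth extension of them thus has a divergence of integral zero with compact support in the interior. As $W$ is connected, this is also the divergence of a field with compact support in the interior. Subtracting it gives a divergence-free extension $E_W$. In the same way, the fields $(r_o/r_i)^n\nu$ have a divergence-free extension $Z_W$. Now take $\gamma=c^2\gamma_W$, $E=c^{-n-1}E_W$, and $Z=c^{-n-1}Z_W$, and rescale $t$. The scalar curvature scales like $c^{-2}$, whereas $|E|^2$ and $|Z|^2$ scale like $c^{-2n}$.
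\end{proof}

\section{Main Results}\label{sec:main}
We now combine the paths, the collars, and the gluing results.

\begin{theorem}[Existence of Extensions]\label{thm:main}
Let $n\geq2$ and $\Lambda\leq0$. Let $x_o=(g_o,\phi_o)$ be horizon data on $\Sp^n$ of radius $r_o$ and charge $q$, and let $m_*=\min_{r\geq r_o}\mm(r)$. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $x_o$ has an admissible extension.
\item $x_o$ is stable and not extremal, and $(\Sp^n,g_o)$ has a fill-in if $\Lambda=0$ and $n\geq4$.
\item For every $m>m_*$, $x_o$ has an admissible extension which is isometric outside a compact set to an end of the sub-extremal $\Lambda$-Reissner--Nordstr\"om manifold of mass $m$ and charge $q$.
\end{enumerate}
Moreover, let $x_o$ be stable and not extremal, and assume that $n\leq3$ or that
\begin{equation}\tag{Y}\label{eq:Y}
g_o\text{ is joined to a round metric by metrics with }Y>2\Lambda|\Sp^n|_{g_o}^{2/n}.
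\end{equation}
Then (c) holds with $M=[0,\infty)\times\Sp^n$ and with $\{t\}\times\Sp^n$ strictly mean convex for all $t>0$.
\end{theorem}
\begin{proof}
Clearly (c) implies (a). By Proposition~\ref{prop:necessary} and Lemma~\ref{lem:fillin}, (a) implies (b). So let $x_o$ be stable and not extremal, and let $m>m_*$. Choose $\rho>r_*$ with $\mm(\rho)<m$.

We first construct a short path $\hat x(t)$ in $\mathcal D_q$ of constant radius $r_o$ with
\[
\hat x(0)=x_o,\qquad\hat x'(0)=0,\qquad\lambda(\hat x(t))\geq ct^2\quad\text{for some }c>0 .
\]
If $\lambda(x_o)>0$, the constant path will do. Otherwise, as $x_o$ is not extremal, there is a variation $\xi$ tangent to $\mathcal D_q$ with $DV(\xi)=0$ and $D\lambda(\xi)>0$. Rescale $x_o+t^2\xi$ to radius $r_o$. The scale factor is $1+O(t^4)$, so this path is as required. Its endpoint $x_1=(g_1,\phi_1)$ lies in $\mathcal S_q(\rho)$ and can be taken arbitrarily close to $x_o$.

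\step{In case $n\leq3$ or \eqref{eq:Y} holds,} $x_1$ is joined to round data in $\mathcal S_q(\rho)$. This follows from Theorem~\ref{thm:path2} if $n=2$, from Proposition~\ref{prop:pathn} and Theorem~\ref{thm:path3} if $n=3$, and from Proposition~\ref{prop:pathn} under \eqref{eq:Y}. So we can continue $\hat x$ to a smooth path on $[0,1]$ which lies in $\mathcal S_q(\rho)$ for $t>0$ and is constant and round near $t=1$. Its radius $\hat r$ equals $r_o$ near $t=0$, and $\max\hat r<\rho$. Hence there is a smooth function $r\geq\hat r$ with
\begin{equation}\label{eq:r}
r(t)=r_o+t^4\text{ near }0,\qquad r>r_o\text{ on }(0,1],\qquad r(1)=\rho,\qquad r'(1)>0,
\end{equation}
and moreover $r'>0$ on $(0,1]$.

By \eqref{eq:scaling}, the path $x(t):=(r/\hat r)\cdot\hat x(t)$ and its normalized eigenfunctions satisfy Case~(2) of Lemma~\ref{lem:collar}. The resulting collar has minimal inner boundary with data $x_o$ and is rotationally symmetric near $t=1$. Attach an end of mass $m$ by Lemma~\ref{lem:end}. All coordinate spheres except the boundary are strictly mean convex. The field $Z=(r_o/r)^n\nu$ is a calibration, so the extension is admissible.

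\step{In case $\Lambda<0$,} consider the segment in $\mathcal D_q$ from $x_1$ to round data $x_2$ of radius in $(r_*,\rho)$. By \eqref{eq:scaling}, it becomes strictly stable after rescaling by a large constant. Scaling up, following this segment, and scaling down joins $x_1$ to $x_2$ in $\mathcal S_q(\infty)$. Continue $\hat x$ in this way, and choose $r\geq\hat r$ satisfying \eqref{eq:r}, now without monotonicity. The previous construction applies, and $Z=(r_o/r)^n\nu$ is still a calibration.

\step{In case $\Lambda=0$ and $g_o$ has a fill-in,} so does $g_1$, as this is an open condition. Take $W$ from Lemma~\ref{lem:bordism}, with $c>1$ so large that $cr_2>\rho$. The strict DEC near $\partial W$ says that $L_{c\cdot x_i}u_i>0$.

Continue $\hat x$ so that it is strictly stable of radius $r_o$ for $t>0$ and equals $x_1$ near $t=1$. Rescale it to a radius $r(t)$ which equals $r_o+t^4$ near $0$, exceeds $r_o$ for $t>0$, and equals $cr_o$ near $1$. Let $u$ be the normalized eigenfunction, interpolated linearly with $u_1$ on the final interval where the path is constant, so that $u=u_1$ near $t=1$. Case~(2) of Lemma~\ref{lem:collar} gives an inner collar from $x_o$ to $c\cdot x_1$.

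For an outer collar, apply Case~(1) with $u=1$ to rescalings of $x_2$ whose radii equal $cr_2$ near $t=0$, always exceed $r_*$, and satisfy $r(1)=\rho$ and $r'(1)>0$. After linear changes of $t$, both collars fit smoothly to $W$, together with their electric fields. Attach an end by Lemma~\ref{lem:end}. The field $Z$ on $W$, extended by $(r_o/r)^n\nu$, is a calibration. This proves (c) in the last remaining case.
\end{proof}

\begin{remark}[Comparison with \cite{CCGP}]\label{rem:compare}
For the constant function $\phi_o=qr_o^{-n}$, strict stability reads
\[
\frac{n(n-1)q^2}{r_o^{2n}}<2\Big(\lambda_1\big(-\Delta_{g_o}+\tfrac12\scal(g_o)\big)-\Lambda\Big).
\]
This is Condition~(C) of \cite[Theorem~5.1]{CCGP} with the path dependent constant replaced by the eigenvalue of $g_o$ itself, which may have either sign. It follows from (C) in each of the four cases considered there. For $n\geq4$, the paths used in \cite{CCGP} have $Y>0$, so \eqref{eq:Y} holds as well. For $n=2$, Corollary~\ref{cor:extremal} turns (b) into the explicit condition
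\[
\lambda_1\big(-\Delta_{g_o}+K(g_o)-\Lambda-\phi_o^2\big)\geq0\qquad\text{and}\qquad q^2<r_o^2-\Lambda r_o^4 .
\]
\end{remark}

\begin{theorem}[Counterexamples with Connected Horizon]\label{thm:counter}
Let $n\geq3$, $\Lambda\leq0$, $q\neq0$, and $m>\mm(r_e)$. For every $\rho>0$, there are horizon data of charge $q$ and radius $r_o<\rho$ which have an admissible extension of mass $m$, diffeomorphic to $[0,\infty)\times\Sp^n$ and without closed minimal hypersurfaces in its interior. In particular, $m/m_o$ can be arbitrarily small.
\end{theorem}
\begin{proof}
We may assume $\rho\leq r_e$. Apply Lemma~\ref{lem:spike} to a constant path of round metrics of radius $\rho/2$. This gives conformally round data in $\mathcal S_q(\rho)$. They satisfy \eqref{eq:Y} and have $m_*=\mm(r_e)$, so Theorem~\ref{thm:main} provides the extension. By the Maximum Principle, its strictly mean convex foliation excludes closed minimal hypersurfaces in the interior. Finally, $m_o=\mm(r_o)\to\infty$ as $r_o\to0$, since $q\neq0$.
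\end{proof}

Thus for $n\geq3$, no lower bound better than $m\geq m_*$ can hold, even for connected outermost horizons. For $\Lambda=0$, this bound reads $m\geq|q|$ and $r_o^{n-1}\leq m+\sqrt{m^2-q^2}$. This is the form which the inequality is known to take for disconnected horizons when $n=2$ \cite{KWY}.

\section{Application to the Generalized Bartnik Mass}\label{sec:bartnik}
Following \cite[Section~6]{CCGP}, let $\mathcal A(\Sp^n,g_o,0,q,\Lambda)$ be the class of all admissible extensions of horizon data with metric $g_o$ and charge $q$. The \emph{generalized Bartnik mass} $\mathcal B(\Sp^n,g_o,0,q,\Lambda)$ is the infimum of their masses. The generalized Hawking mass of these Bartnik data is $m_o$. Theorem~\ref{thm:main} immediately gives the following sharpening of \cite[Theorem~6.2]{CCGP}.

\begin{theorem}[Generalized Bartnik Mass Estimate]\label{thm:bartnik}
Let $n\geq2$, $\Lambda\leq0$, and $q\in\mathbb R$, and let $g_o$ be any metric on $\Sp^n$. The class $\mathcal A(\Sp^n,g_o,0,q,\Lambda)$ is non-empty if and only if some data $(g_o,\phi_o)$ of charge $q$ satisfy Condition~(b) of Theorem~\ref{thm:main}. Whenever it is non-empty,
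\[
\mathcal B(\Sp^n,g_o,0,q,\Lambda)\leq m_*\leq m_o .
\]
\end{theorem}

\begin{remark}[Optimality]
We have $\mathcal B=m_*$ whenever $\mathcal A\neq\emptyset$ and the Penrose Inequality $m\geq m_*$ holds in $\mathcal A$. With the conventions of the respective papers, this is the case
\begin{enumerate}
\item for $\Lambda=0$, $n=2$, and every $q$, by Khuri, Weinstein, and Yamada~\cite{KWY}, and
\item for $\Lambda=q=0$, by \cite{HI,Bray,BL} and, in all dimensions, by the preprint of Bi and Zhu~\cite{BZ}.
\end{enumerate}
In particular, every charged minimal $2$-sphere which has an asymptotically Euclidean admissible extension has Bartnik mass $\frac12(r_o+q^2/r_o)$. Two recent preprints assert the inequality $m\geq m_*$ for $\Lambda=0$, $n\geq3$, and every $q$ \cite{OAI1}, and for $\Lambda<0$, $n=2$, and $q=0$ \cite{OAI2}. Granting these, Theorem~\ref{thm:bartnik} computes $\mathcal B$ in those cases too. Our extensions are exactly $\Lambda$-Reissner--Nordstr\"om near infinity, and all our statements remain true if extensions and fill-ins are required to be orientable. None of the lower bounds in this remark is used in our proofs.
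\end{remark}

\end{document}
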